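\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{exampleIntro}{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
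\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Components of the Hilbert scheme with the same monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reeves asked whether an irreducible component of a Hilbert scheme is determined by the Borel-fixed ideals lying on it. We show that these ideals do not even determine its dimension. We construct generically smooth, rational components of Hilbert schemes of points that have different dimensions and contain exactly the same monomial ideals and the same one-dimensional torus orbits.

More generally, for every $c$ there are superpolynomially many components, in terms of the number of points, that contain the same torus orbits of dimension at most $c$. The general members of all these components have the same initial ideal for every term order, hence the same Gr\"obner fan.
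\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of what is known about arbitrary Hilbert schemes of projective space has been proved by degenerating to monomial ideals. Hartshorne's connectedness theorem \cite{Har} and Reeves' bound on the radius \cite{Ree} are the main examples. By Borel's fixed point theorem, every irreducible component contains a Borel-fixed ideal, and there are only finitely many such ideals. So each component carries a finite combinatorial label: the set of Borel-fixed ideals on it. The set of all its monomial ideals is a finer label. Finer still is the set of its orbits of dimension at most one under the diagonal torus $T$, which give the vertices and edges of the graph of Altmann and Sturmfels \cite{AS}.

\begin{exampleIntro}
The scheme $\Hilb^8(\Af^4)$ has two irreducible components \cite{CEVV}:
\begin{itemize}
\item the first has dimension $32$, and its general member consists of $8$ distinct points;
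\item the second has dimension $25$, and it parametrizes the local algebras with Hilbert function $(1,4,3)$.
\end{itemize}
The first contains every monomial ideal of colength $8$. The second contains only those with Hilbert function $(1,4,3)$. Thus the Borel-fixed ideal $(x_1^8,x_2,x_3,x_4)$ tells them apart.
\end{exampleIntro}

One would like to know whether this is always possible.
\begin{enumerate}
\item[\it (Q1)] Is a component determined by its Borel-fixed ideals? If not, is it determined by its monomial ideals, or by its $T$-orbits of small dimension?
\item[\it (Q2)] Is a component of $\Hilb^d(\Af^n)$ determined by the Gr\"obner fan of its general member?
\end{enumerate}
The first half of \emph{(Q1)} was asked by Reeves in 1995 \cite{Ree}; see also the introduction of \cite{FR}. The problem list \cite{AIM} asks whether the Gr\"obner fan distinguishes the components of $\Hilb^d(\Af^n)$, and \emph{(Q2)} is the version of this problem for general members.

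The closest earlier results are the following. Bertone, Cioffi and Roggero \cite{BCR} exhibit two components that, for a given term order, have the same double-generic initial ideal. Jelisiejew \cite{Jel} answers the problem of \cite{AIM} negatively for individual ideals. He finds a curve in $\Hilb^{35}(\Af^4)$ along which the Gr\"obner fan is constant, whose general point lies on one component and whose special point lies on two. This does not compare the general members of two components. There is also a formal source of coincidences. Components exchanged by an automorphism of the base field contain the same monomial ideals, and such components occur for surfaces, cf.~\cite{EV}. They have the same dimension, however, and are isomorphic as abstract schemes.

We answer \emph{(Q1)} and \emph{(Q2)} in the negative with components that are defined over $\mathbb Q$ and can be chosen to have different dimensions. We work over an algebraically closed field of characteristic zero. Fix integers $n$, $a$, $b$ with
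\begin{equation}\label{eq:range}
n\geq 1000,\qquad 0.27\,n^2\leq a\leq 0.28\,n^2,\qquad b\geq1,
\end{equation}
and put $d=1+n+a+b$. We call $\mm=(m_1,\dots,m_b)$ \emph{admissible} if
\[
3\leq m_1<\dots<m_b\qquad\text{and}\qquad m_1+\dots+m_b\leq n/100 .
\]
Let $\cC_\mm\subset\Hilb^d(\Af^n)$ be the closure of the following family of local algebras with Hilbert function $(1,n,a,b)$: the cubic part of the inverse system is spanned by $b$ forms, the $i$-th being a general cubic in $m_i$ general linear forms.

\begin{theoremIntro}[Proposition \ref{prop:dim} and Theorem \ref{thm:component}]
For admissible $\mm$, the loci $\cC_\mm$ are distinct irreducible components of $\Hilb^d(\Af^n)$. They are rational and generically smooth.
\end{theoremIntro}

The monomial ideals on these components can be listed completely, and the list does not involve $\mm$.

\begin{theoremIntro}[Theorem \ref{thm:orbits}]
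Let $c\geq0$, and let $\mm$ be admissible with $m_1\geq 12c+9$. A subscheme whose $T$-orbit has dimension at most $c$ lies on $\cC_\mm$ if and only if it is supported at one point and has local Hilbert function $(1,n,a+b-j,j)$ for some $0\leq j\leq b$.
\end{theoremIntro}

\begin{theoremIntro}[Theorem \ref{thm:main} and Corollary \ref{cor:fan}]
Fix $c\geq 0$. For every sufficiently large $d$ there is $n\leq2\sqrt d$ such that $\Hilb^d(\Af^n)$ and $\Hilb^d(\PP^n)$ have
\begin{enumerate}
\item at least $\sqrt d/100$ components of pairwise different dimensions that contain the same $T$-orbits of dimension at most $c$;
\item at least $2^{\,d^{1/4}/20}$ components that contain the same $T$-orbits of dimension at most $c$.
\end{enumerate}
In each collection the components have the same Borel-fixed ideals, and the ideals in $\kk[x_1,\dots,x_n]$ of their general members have the same Gr\"obner fan.
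\end{theoremIntro}

The range of $a$ in \eqref{eq:range} is chosen so that general spaces of quadrics and monomial spaces of quadrics behave in opposite ways. A general $a$-dimensional space of quadrics containing the derivatives of our $b$ cubics contains the derivatives of no further cubic. It also prevents the given cubics from acquiring new variables. A monomial space of the same dimension is essentially a graph with more than $n^2/4$ edges. By Mantel's argument \cite{Man}, such a graph has many triangles on a common edge. These triangles let a cubic acquire any prescribed number of variables in a wide range.

To prove that $\cC_\mm$ is a component we use the small tangent space method of Iarrobino and Emsalem \cite{IE}. Shafarevich \cite{Sha} applied it to the Hilbert function $(1,n,a)$ for $a$ up to about $n^2/6$, which is below the threshold $n^2/4$ that we need. The idea that general forms in many variables should remove the nontrivial tangents of negative degree appears as a conjecture in \cite{Jel}. Our ideals are $2$-step ideals in the sense of \cite{GGGL}, and other components parametrizing local algebras are constructed in \cite{Hui,SS}.

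Our examples need many variables, and we have not optimized the constants. We say nothing about \emph{(Q1)} in a small fixed dimension, for instance for curves in $\PP^3$.

\medskip
\paragraph{\bf Organization}
Section \ref{sec:prelim} recalls inverse systems and describes tangent vectors in those terms. In Section \ref{sec:components} we define $\cC_\mm$ and compute the tangent space at one of its points. In Section \ref{sec:orbits} we determine its torus orbits of small dimension. Section \ref{sec:applications} answers the two questions.

\section{Preliminaries}\label{sec:prelim}

Let $\kk$ be algebraically closed of characteristic zero. The ring $S=\kk[x_1,\dots,x_n]$ acts on $D=\kk[X_1,\dots,X_n]$ by $x_i\circ G=\partial G/\partial X_i$. This identifies $D_j$ with the dual of $S_j$. We write the variables of $D$ in upper case and the corresponding derivations in lower case. A monomial \emph{occurs} in a polynomial if its coefficient is nonzero. We often use that a monomial $\mu$ occurs in $x\circ G$ if and only if $X\mu$ occurs in $G$.

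For a subspace $W\subset D_1$, let $W^\perp\subset S_1$ be its annihilator. A form $G\in D_j$ lies in $\Sym^jW$ if and only if $W^\perp\circ G=0$. For a cubic $F$ we put $\partial F=S_1\circ F\subset D_2$. Its dimension is that of the smallest $K\subset D_1$ with $F\in\Sym^3K$, and is called the \emph{number of essential variables} of $F$.

By Macaulay duality \cite{IK}, taking annihilators gives a bijection between the $d$-dimensional $S$-submodules $M\subset D$ and the ideals $I\subset S$ of colength $d$ supported at the origin. The local Hilbert function of $S/I$ is
\[
j\mapsto\dim\,(M\cap D_{\leq j})/(M\cap D_{\leq j-1}).
\]

Throughout, $n,a,b$ satisfy \eqref{eq:range} and $d=1+n+a+b$. We put
\begin{equation}\label{eq:u}
u=\dim D_2-a=\binom{n+1}{2}-a\geq 0.22\,n^2 .
\end{equation}

\begin{definition}
Let $\cY\subset\Gr(a+b,D_2\oplus D_3)$ be the closed subset of those $L$ such that $D_{\leq1}\oplus L$ is an $S$-submodule of $D$ and the projection of $L$ to $D_3$ has dimension at most $b$.
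\end{definition}

Macaulay duality identifies $\cY$ with a projective subset of $\Hilb^d(\Af^n)$. Its points are the ideals supported at the origin with local Hilbert function $(1,n,a+b-j,j)$, where $0\leq j\leq b$.

The torus $T=(\kk^*)^n$ acts on $\Af^n$, $S$, $D$ and $\Hilb^d(\Af^n)$. The barycenter is a morphism $\Hilb^d(\Af^n)\to\Af^n$ that commutes with translations and with $T$. Hence $\Hilb^d(\Af^n)$ is, $T$-equivariantly, the product of $\Af^n$ and the fiber over $0$. In particular, the translates of the points of a closed subset $\cZ\subset\cY$ form a closed subset $\Af^n\times\cZ$ of $\Hilb^d(\Af^n)$.

The tangent space of the Hilbert scheme at $I$ is $\Hom_S(I,S/I)$. It is graded when $I$ is homogeneous, and we shall study it in the following transposed form.

\begin{lemma}\label{lem:transpose}
Let $M\subset D$ be a finite-dimensional graded submodule with annihilator $I$, and put $E=M_2$. For $\varphi\in\Hom_S(I,S/I)_j$, let $\Phi\colon M_{2+j}\to D_2/E$ be the transpose of $\varphi\colon I_2\to(S/I)_{2+j}$. Then for every $P\in M_{3+j}$ there is $G\in D_3$ such that
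\begin{equation}\label{eq:lift}
v\circ G\equiv\Phi(v\circ P)\pmod E\qquad\text{for all }v\in S_1 .
\end{equation}
\end{lemma}

\begin{proof}
Extend the linear form $f\mapsto\varphi(f)\circ P$ from $I_3$ to $S_3$. The extension is $f\mapsto f\circ G$ for some $G\in D_3$. For $v\in S_1$ and $g\in I_2$ we have
\[
g\circ(v\circ G)=\varphi(vg)\circ P=\varphi(g)\circ(v\circ P)=g\circ\Phi(v\circ P).
\]
Since $E$ is the annihilator of $I_2$ in $D_2$, this gives \eqref{eq:lift}.
\end{proof}

\section{Cubic components}\label{sec:components}

In this section $\mm$ is an admissible sequence and $m=m_1+\dots+m_b$.

\begin{definition}\label{def:C}
Let $\cX_\mm$ be the variety of tuples $([F_1],\dots,[F_b],L)$ such that
\begin{enumerate}
\item $[F_i]\in\PP(D_3)$ has exactly $m_i$ essential variables, and the sum $\partial F_1+\dots+\partial F_b$ is direct;
\item $L$ is a subspace of dimension $a+b$ with
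\[
\partial F_1\oplus\dots\oplus\partial F_b\ \subset\ L\ \subset\ D_2\oplus\langle F_1,\dots,F_b\rangle .
\]
\end{enumerate}
Every such $L$ belongs to $\cY$. Let $\cZ_\mm\subset\cY$ be the closure of the set of these $L$, and put $\cC_\mm=\Af^n\times\cZ_\mm\subset\Hilb^d(\Af^n)$.
\end{definition}

We write $\tau(k)=\binom{k+2}{3}+k(n-k)$.

\begin{proposition}\label{prop:dim}
The closed set $\cC_\mm$ is irreducible and rational, and
\begin{equation}\label{eq:dim}
\dim\cC_\mm=n+\sum_{i=1}^b\big(\tau(m_i)-1\big)+(a+b-m)\,u .
\end{equation}
If $\mm\neq\mm'$, then $\cC_\mm\neq\cC_{\mm'}$.
\end{proposition}

\begin{proof}
The classes of cubics with exactly $m_i$ essential variables are parametrized by an open subset of the bundle with fiber $\PP(\Sym^3K_i)$ over $K_i\in\Gr(m_i,D_1)$. This bundle has dimension $\tau(m_i)-1$. Condition (1) defines a nonempty open subset of the product of these bundles, and on it the $F_i$ are linearly independent. Condition (2) defines a Grassmann bundle over this subset, with fibers of dimension $(a+b-m)u$. So $\cX_\mm$ is irreducible and rational.

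Consider the dense open subset of $\cX_\mm$ where the sum of the $K_i$ is direct and $L$ projects onto $\cF=\langle F_1,\dots,F_b\rangle$. There $L$ determines $\cF$. The cubic $\sum\lambda_iF_i$ has $\sum_{\lambda_i\neq0}m_i$ essential variables. So the elements of $\cF$ with fewer than $m$ essential variables form the union of the hyperplanes $\lambda_i=0$. Hence $\cF$ determines the set of lines $\kk F_i$, and with it the numbers $m_i$. Since the $m_i$ are increasing, it also determines the order of these lines.

Thus $\cX_\mm\to\cZ_\mm$ is injective on a dense open subset, hence birational, and a general point of $\cZ_\mm$ determines $\mm$.
\end{proof}

We now construct a smooth point of the Hilbert scheme on $\cC_\mm$. Put $w=\lceil n/10\rceil$ and $w_0=n-9w$. Since $n\geq1000$, we have
\begin{equation}\label{eq:w}
m<0.091\,n\leq w_0\leq w\leq 0.101\,n .
\end{equation}
Split the variables into ten blocks,
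\[
D_1=W_0\oplus W_1\oplus\dots\oplus W_9,\qquad \dim W_0=w_0,\qquad \dim W_1=\dots=\dim W_9=w,
\]
and call $X_{\alpha,1},X_{\alpha,2},\dots$ the variables of $W_\alpha$. For $\alpha<\beta$ put
\[
Q_{\alpha\beta}=Q_{\beta\alpha}=\sum_{k=1}^{\dim W_\alpha}X_{\alpha,k}X_{\beta,k}.
\]
Choose subspaces $K_1,\dots,K_b\subset W_0$ spanned by disjoint sets of $m_1,\dots,m_b$ variables. If $Y_1,\dots,Y_{m_i}$ are the variables of $K_i$, put
\[
F_i=Y_1\,(Y_2^2+\dots+Y_{m_i}^2).
\]
Finally, set
\[
\cF=\langle F_1,\dots,F_b\rangle,\qquad
E_0=\bigoplus_{i=1}^b\partial F_i\ \oplus\bigoplus_{0\leq\alpha<\beta\leq9}\kk\,Q_{\alpha\beta}.
\]
Then $\dim E_0=m+45\leq0.055\,n$. The space $E_0$ is homogeneous for the $\mathbb Z^{10}$-grading given by the blocks. Its piece in $W_\alpha W_\beta$ is $\kk Q_{\alpha\beta}$ for $\alpha\neq\beta$, and its piece in $\Sym^2W_\alpha$ is zero for $\alpha\geq1$.

We use three kinds of \emph{test subspaces} $W\subset D_1$, each with a subspace $E_W\subset E_0\cap\Sym^2W$:
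\[
\begin{array}{lll}
W=K_i, & E_W=\partial F_i & (1\leq i\leq b),\\
W=W_\alpha, & E_W=0 & (1\leq\alpha\leq9),\\
W=W_\alpha\oplus W_\beta,\quad & E_W=\kk Q_{\alpha\beta}\quad & (1\leq\alpha<\beta\leq9).
\end{array}
\]

\begin{lemma}\label{lem:E0}
Let $W$ be a test subspace and let $G\in D_3$. If $W^\perp\circ G\subset E_0$, then
\[
G\in\Sym^3W+D_1E_W+\cF .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a cubic $H\in\Sym^3K_i$ with $\partial H\subset\partial F_i$ is a multiple of $F_i$.}
Write $F_i=Y_1\rho$, so that $\partial F_i=\langle\rho,Y_1Y_2,\dots,Y_1Y_{m_i}\rangle$. Write
\[
H=H_3+Y_1H_2+Y_1^2H_1+Y_1^3H_0,
\]
where $H_k$ is a form of degree $k$ in $Y_2,\dots,Y_{m_i}$. The monomial $Y_1^2$ occurs in no derivative of $H$, so $H_0=H_1=0$. It follows that $H_2\in\kk\rho$ and $\partial H_3\subset\kk\rho$. If $H_3$ were nonzero, it would be the cube of a linear form, and $\rho$ would be a square. This is impossible because $m_i\geq3$.

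\smallskip
\emph{Step 2: for a variable $X\notin W$, the expansion of $x\circ G\in E_0$ involves no $Q_{\gamma\delta}$ outside $E_W$.}
Suppose it involves $Q_{\gamma\delta}\notin E_W$. One of the two blocks, say $W_\gamma$, meets $W$ trivially. For every $k\leq w_0$, the monomial $XX_{\gamma,k}X_{\delta,k}$ occurs in $G$. So $XX_{\delta,k}$ occurs in $x_{\gamma,k}\circ G\in E_0$. But the number of $k$ for which $XX_{\delta,k}$ occurs in some element of $E_0$ is at most $1$ if $X\notin W_\delta$, and at most $m$ if $X\in W_\delta$. This contradicts $w_0>m$.

\smallskip
\emph{Step 3.}
Let $J$ be the set of $j$ with $K_j\cap W=0$. By Step 2, for each variable $X\notin W$ we can write $x\circ G=e_X+f_X$ with $e_X\in E_W$ and $f_X\in\bigoplus_{j\in J}\partial F_j$. Put
\[
G'=G-\sum_{X\notin W}Xe_X .
\]
Since $E_W\subset\Sym^2W$, we have $x\circ G'=f_X$ for all variables $X\notin W$.

A monomial of $G'$ that involves a variable $X\notin W$ therefore has the form $XYY'$, with $Y,Y'\in K_j$ for some $j\in J$. As $Y\notin W$, the monomial $XY'$ occurs in $f_Y$, so $X\in K_j$ too. Hence $G'=G_W+\sum_{j\in J}G_j$ with $G_W\in\Sym^3W$, $G_j\in\Sym^3K_j$ and $\partial G_j\subset\partial F_j$. Step 1 gives $G_j\in\kk F_j$.
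\end{proof}

The next proposition shows that the conclusion of Lemma \ref{lem:E0} survives when $E_0$ is enlarged by general quadrics up to dimension $a$. For $1\leq\alpha\leq9$ put
\[
B_\alpha=D_1W_\alpha+\sum_{\beta=1}^9\Sym^2W_\beta .
\]

\begin{proposition}\label{prop:E}
A general $a$-dimensional subspace $E\subset D_2$ containing $E_0$ has the following properties.
\begin{enumerate}
\item[(i)] If $W$ is a test subspace, $G\in D_3$ and $W^\perp\circ G\subset E$, then $G\in\Sym^3W+D_1E_W+\cF$.
\item[(ii)] $E\cap B_\alpha\subset E_0$ for $1\leq\alpha\leq9$.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $E/E_0$ varies in the Grassmannian $\mathbb G$ of subspaces of codimension $u$ in $D_2/E_0$. By \eqref{eq:w} and \eqref{eq:u},
\[
\dim B_\alpha\leq nw+9\binom{w+1}{2}\leq0.15\,n^2<u .
\]
So a general $E/E_0$ meets the image of $B_\alpha$ trivially. This proves (ii).

For (i), fix one of the finitely many test subspaces $W$. Put $s=\dim W\leq 2w$, $p=n-s$ and $e=\dim E_0$. Let $\Theta$ be the image of the linear map
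\[
D_3\to\Hom(W^\perp,D_2/E_0),\qquad G\mapsto(v\mapsto v\circ G).
\]
By Lemma \ref{lem:E0}, it suffices to show that a general $E/E_0$ contains the image of no nonzero $\theta\in\Theta$.

For $1\leq r\leq p$, let $\Theta_r\subset\Theta$ be the cone of elements of rank $r$. Let $\Lambda\subset W^\perp$ be a subspace of dimension $p-r$. The cubics killed by $\Lambda$ form a space of dimension $\binom{s+r+2}{3}$. So the cubics $G$ with $\Lambda\circ G\subset E_0$ form a space of dimension at most $(p-r)e+\binom{s+r+2}{3}$. This space contains $\Sym^3W$, which maps to zero in $\Theta$. Letting $\Lambda$ vary, we obtain
\[
\dim\Theta_r\leq r(p-r)+(p-r)e+\binom{s+r+2}{3}-\binom{s+2}{3}.
\]
Put $\xi=s+r+1$ and $\eta=s+1\leq0.203\,n$. The difference of the two binomial coefficients is $(\xi^3-\eta^3-r)/6$, so
\[
\frac{\dim\Theta_r}{r}\leq n\Big(1+\frac er\Big)+\frac{\xi^2+\xi\eta+\eta^2}{6}.
\]
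If $r\leq n/10$, then $\xi\leq0.303\,n$, and the two summands are at most $0.06\,n^2$ and $0.05\,n^2$. If $r>n/10$, then $\xi\leq1.001\,n$, and they are at most $0.01\,n^2$ and $0.21\,n^2$. In both cases $\dim\Theta_r\leq ru$, so $\dim\PP(\Theta_r)<ru$.

For $\theta\in\Theta_r$, the set of points of $\mathbb G$ containing the image of $\theta$ is empty or has codimension $ru$. The union of these sets over $[\theta]\in\PP(\Theta_r)$ is therefore not dense in $\mathbb G$.
\end{proof}

Fix $E$ as in Proposition \ref{prop:E}. Let $I$ be the annihilator of the graded module
\[
M=D_0\oplus D_1\oplus E\oplus\cF .
\]
It is a point of $\cZ_\mm$, given by $L=E\oplus\cF$.

\begin{lemma}\label{lem:quadrics}
The ideal $I$ is generated by $I_2$.
\end{lemma}

\begin{proof}
The annihilator of $S_1I_2$ in $D_3$ consists of the $G$ with $\partial G\subset E$. By Proposition \ref{prop:E}(i), such a $G$ lies in
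\[
(\Sym^3W_1+\cF)\cap(\Sym^3W_2+\cF)=\cF .
\]
Hence $S_1I_2=I_3$.

The annihilator of $S_1I_3$ in $D_4$ consists of the $H$ with $S_1\circ H\subset\cF$. Suppose such an $H$ is nonzero. Then some derivative $x\circ H$ involves some $F_i$, so $XY_1Y_2^2$ occurs in $H$, where $Y_1,Y_2$ are the first two variables of $K_i$. Then $XY_2^2$ occurs in $y_1\circ H\in\cF$, which forces $X=Y_1$. But then $Y_1^2Y_2$ occurs in $y_2\circ H\in\cF$, which is impossible. Hence $S_1I_3=S_4$.
\end{proof}

By Lemma \ref{lem:quadrics}, a homogeneous tangent vector $\varphi$ at $I$ is determined by its transpose $\Phi$. Moreover $\Hom_S(I,S/I)_j=0$ unless $-2\leq j\leq1$.

\begin{lemma}\label{lem:negative}
We have $\Hom_S(I,S/I)_{-2}=0$ and $\dim\Hom_S(I,S/I)_{-1}\leq n$.
\end{lemma}

\begin{proof}
All congruences are modulo $E$. The derivatives of elements of $\cF$ lie in $E$, so a solution $G$ of \eqref{eq:lift} may be changed by any element of $\cF$. By Proposition \ref{prop:E}(ii) and the description of the graded pieces of $E_0$,
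\begin{equation}\label{eq:disjoint}
(\Sym^2W_1+E)\cap(\Sym^2W_2+E)=E .
\end{equation}

Let $\varphi$ have degree $-2$. Apply Lemma \ref{lem:transpose} to $P=X_{\beta,1}$ with $\beta\in\{1,2\}$. The resulting $G$ satisfies $W_\beta^\perp\circ G\subset E$, so by Proposition \ref{prop:E}(i) we may take $G\in\Sym^3W_\beta$. Then $\Phi(1)\equiv x_{\beta,1}\circ G\in\Sym^2W_\beta$. By \eqref{eq:disjoint}, $\Phi=0$.

Now let $\varphi$ have degree $-1$, so that $\Phi\colon D_1\to D_2/E$. We show that $\Phi$ is multiplication by some $\ell\in D_1$, which proves the lemma.

\smallskip
\emph{Step 1: two blocks.}
Let $\alpha\neq\beta$ be in $\{1,\dots,9\}$, and apply Lemma \ref{lem:transpose} to $P=Q_{\alpha\beta}$. The resulting cubic $G_{\alpha\beta}=G_{\beta\alpha}$ satisfies $(W_\alpha\oplus W_\beta)^\perp\circ G_{\alpha\beta}\subset E$. By Proposition \ref{prop:E}(i) we may assume that
\[
G_{\alpha\beta}=H_{\alpha\beta}+\ell_{\alpha\beta}Q_{\alpha\beta},\qquad H_{\alpha\beta}\in\Sym^3(W_\alpha\oplus W_\beta),\quad\ell_{\alpha\beta}\in\bigoplus_{\delta\neq\alpha,\beta}W_\delta .
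\]
Taking $v=x_{\beta,k}$ in \eqref{eq:lift} gives
\[
\Phi(X_{\alpha,k})\equiv x_{\beta,k}\circ H_{\alpha\beta}+\ell_{\alpha\beta}X_{\alpha,k},
\]
and the right-hand side lies in $B_\alpha$. Choose a third index $\gamma\in\{1,\dots,9\}$. By Proposition \ref{prop:E}(ii),
\begin{equation}\label{eq:compare}
x_{\beta,k}\circ H_{\alpha\beta}-x_{\gamma,k}\circ H_{\alpha\gamma}+(\ell_{\alpha\beta}-\ell_{\alpha\gamma})X_{\alpha,k}\in E_0\qquad(1\leq k\leq w).
\end{equation}

Decompose $H_{\alpha\beta}=H^{30}+H^{21}+H^{12}+H^{03}$ by bidegree in $(W_\alpha,W_\beta)$. The component of \eqref{eq:compare} in $\Sym^2W_\beta$ gives $x_{\beta,k}\circ H^{03}=0$ for all $k$, so $H^{03}=0$. Let $\ell'$ be the component of $\ell_{\alpha\gamma}$ in $W_\beta$. The component of \eqref{eq:compare} in $W_\alpha W_\beta$ gives
\[
x_{\beta,k}\circ H^{12}-\ell'X_{\alpha,k}\in\kk Q_{\alpha\beta}.
\]
So $H'=H^{12}-\ell'Q_{\alpha\beta}$ satisfies $x_{\beta,k}\circ H'=\lambda_kQ_{\alpha\beta}$ for some scalars $\lambda_k$. The symmetry of second derivatives gives $\lambda_kX_{\alpha,l}=\lambda_lX_{\alpha,k}$ for all $k,l$. Hence all $\lambda_k$ vanish, and $H'=0$.

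Exchanging $\alpha$ and $\beta$, we also get $H^{30}=0$ and $H^{21}\in W_\alpha Q_{\alpha\beta}$. Thus $G_{\alpha\beta}=\tilde\ell_{\alpha\beta}Q_{\alpha\beta}$ for some $\tilde\ell_{\alpha\beta}\in D_1$. Since $Q_{\alpha\beta}\in E$, relation \eqref{eq:lift} now reads
\[
\Phi(X)\equiv\tilde\ell_{\alpha\beta}X\qquad\text{for all }X\in W_\alpha\oplus W_\beta .
\]

\smallskip
\emph{Step 2: nine blocks.}
For distinct $\alpha,\beta,\gamma\geq1$ we have $(\tilde\ell_{\alpha\beta}-\tilde\ell_{\alpha\gamma})X_{\alpha,1}\in E\cap B_\alpha\subset E_0$. No nonzero element of $E_0$ is divisible by $X_{\alpha,1}$. So all the $\tilde\ell_{\alpha\beta}$ are equal to one linear form $\ell$. The map $\Phi'(X)=\Phi(X)-\ell X$ vanishes on $W_1\oplus\dots\oplus W_9$. It still satisfies \eqref{eq:lift} for each $P\in E$, with $G-\ell P$ in place of $G$.

\smallskip
\emph{Step 3: the block $W_0$.}
Apply \eqref{eq:lift} to $\Phi'$ and $P=Q_{0\beta}$ with $\beta\in\{1,2\}$. For $v\in W_\beta^\perp$ we have $v\circ P\in W_\beta$, and so $v\circ G\in E$. We may therefore take $G\in\Sym^3W_\beta$. Then
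\[
\Phi'(X_{0,k})\equiv x_{\beta,k}\circ G\in\Sym^2W_\beta\qquad(1\leq k\leq w_0).
\]
By \eqref{eq:disjoint}, $\Phi'$ vanishes on $W_0$ as well.
\end{proof}

\begin{theorem}\label{thm:component}
For every admissible $\mm$, the set $\cC_\mm$ is an irreducible component of $\Hilb^d(\Af^n)$, and the Hilbert scheme is smooth at its general point.
\end{theorem}

\begin{proof}
We bound the remaining pieces of the tangent space at $I$. In degree $1$,
\[
\dim\Hom_S(I,S/I)_1\leq\dim I_2\cdot\dim(S/I)_3=ub .
\]

In degree $0$, the transposes are maps $\Phi\colon E\to D_2/E$. Apply Lemma \ref{lem:transpose} to $P=F_i$. The resulting $G$ satisfies $K_i^\perp\circ G\subset E$, so
\[
G\in\Sym^3K_i+D_1\,\partial F_i+\cF .
\]
The space $\Sym^3K_i+D_1\,\partial F_i$ contains $F_i$, and it has dimension at most $\tau(m_i)$ because $K_i\,\partial F_i\subset\Sym^3K_i$. By \eqref{eq:lift}, the class of $G$ modulo $\cF$ determines $\Phi|_{\partial F_i}$ linearly. So these restrictions span a space of dimension at most $\tau(m_i)-1$. The maps $E\to D_2/E$ that vanish on all $\partial F_i$ form a space of dimension $(a-m)u$. Hence
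\[
\dim\Hom_S(I,S/I)_0\leq\sum_{i=1}^b\big(\tau(m_i)-1\big)+(a-m)u .
\]

Together with Lemma \ref{lem:negative} and \eqref{eq:dim}, this gives $\dim\Hom_S(I,S/I)\leq\dim\cC_\mm$. Since $I$ lies on the irreducible closed set $\cC_\mm$, it is a smooth point of the Hilbert scheme, and $\cC_\mm$ is the component through it.
\end{proof}

\section{Small torus orbits}\label{sec:orbits}

We now show that every point of $\cY$ with a large stabilizer lies on $\cZ_\mm$. The combinatorial input is the standard degree count used to prove Mantel's theorem.

\begin{lemma}\label{lem:book}
A simple graph with at most $n$ vertices and at least $0.254\,n^2$ edges has an edge whose endpoints have more than $n/100$ common neighbors.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the number of edges. By the Cauchy--Schwarz inequality,
\[
\sum_{\text{edges }vv'}(\deg v+\deg v')=\sum_v(\deg v)^2\geq\frac{4\varepsilon^2}{n}.
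\]
So some edge has $\deg v+\deg v'\geq4\varepsilon/n\geq1.016\,n$. The union of the two neighborhoods has at most $n$ elements, so their intersection has at least $0.016\,n$.
\end{proof}

A point with a small orbit is monomial in all but a few variables, in the following sense.

\begin{lemma}\label{lem:almost}
Let $L\in\cY$ have a $T$-orbit of dimension at most $c$, and put $E=L\cap D_2$. There is a set $\Sigma$ of at most $6c$ variables with the following properties.
\begin{enumerate}
\item[(i)] If a quadratic monomial in the variables outside $\Sigma$ occurs in an element of $E$, then it belongs to $E$.
\item[(ii)] The projection of $L$ to $D_3$ has a basis in which each element involves at most three variables outside $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T'$ be the identity component of the stabilizer of $L$. The characters of $T$ that are trivial on $T'$ form a lattice $\Gamma\subset\mathbb Z^n$ of rank at most $c$. Consider the elements of $\Gamma$ that are differences of exponent vectors of two monomials of degree at most $3$. Each has at most six nonzero coordinates. Choose among them a basis of their $\mathbb Q$-span, and let $\Sigma$ be the union of the supports of the basis vectors. Then $|\Sigma|\leq6c$. Two monomials of degree at most $3$ with the same $T'$-weight have the same exponents outside $\Sigma$.

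In particular, a quadratic monomial in the variables outside $\Sigma$ spans its $T'$-weight space in $D_2$. Since $E$ is $T'$-stable, (i) follows. The projection of $L$ to $D_3$ is also $T'$-stable, and any basis of eigenvectors satisfies (ii).
\end{proof}

\begin{theorem}\label{thm:orbits}
Let $c\geq0$, and let $\mm$ be admissible with $m_1\geq12c+9$. A point of $\Hilb^d(\Af^n)$ whose $T$-orbit has dimension at most $c$ lies on $\cC_\mm$ if and only if it lies on $\Af^n\times\cY$.
\end{theorem}

\begin{proof}
We have $\cC_\mm=\Af^n\times\cZ_\mm\subset\Af^n\times\cY$, and the projection to $\cY$ is $T$-equivariant. So it suffices to prove that every $L\in\cY$ with an orbit of dimension at most $c$ lies on $\cZ_\mm$.

Let $E$ and $\Sigma$ be as in Lemma \ref{lem:almost}. Let $P_1,\dots,P_j$ be a basis as in part (ii) of that lemma, and put $P_{j+1}=\dots=P_b=0$. Then $\dim E=a+b-j\geq a$. Moreover $\partial P_i\subset E$, because $D_{\leq1}\oplus L$ is a submodule.

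Let $V_{i,1},\dots,V_{i,\kappa_i}$ be the variables occurring in $P_i$. These lists may overlap for different $i$. Since $\kappa_i\leq6c+3$, we have
\[
h_i:=m_i-\kappa_i\geq\kappa_i+3 .
\]
Let $\Sigma'$ consist of $\Sigma$ and all the $V_{i,k}$. Then $|\Sigma'|\leq6c+3b\leq m/2$.

\smallskip
\emph{Step 1: choice of new variables.}
We claim that there are pairwise distinct variables $Y_{i,k}\notin\Sigma'$, for $1\leq i\leq b$ and $0\leq k<h_i$, such that
\begin{equation}\label{eq:book}
Y_{i,0}Y_{i,1}\in E,\qquad Y_{i,0}Y_{i,k}\in E,\qquad Y_{i,1}Y_{i,k}\in E\qquad(2\leq k<h_i).
\end{equation}
We choose them for one $i$ at a time. At each stage, $\Sigma'$ and the variables already chosen make up at most $3m/2\leq0.015\,n$ variables. Form the simple graph on the remaining variables whose edges are the squarefree quadratic monomials belonging to $E$. At most $(0.015\,n+1)n$ quadratic monomials are squares or involve an excluded variable. By Lemma \ref{lem:almost}(i), $E$ is contained in the span of these monomials and of the edges. So the number of edges is at least
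\[
a-(0.015\,n+1)n\geq0.254\,n^2 .
\]
Lemma \ref{lem:book} provides an edge $Y_{i,0}Y_{i,1}$ with more than $n/100\geq h_i$ common neighbors. This proves the claim.

\smallskip
\emph{Step 2: deformation of the cubics.}
For $t\in\kk$ put
\[
F_i(t)=P_i+t\,Y_{i,0}Y_{i,1}Y_{i,2}+t^2\,Y_{i,0}\sum_{k=3}^{h_i-1}Y_{i,k}^2+t^3\,Y_{i,1}\sum_{k=1}^{\kappa_i}V_{i,k}Y_{i,k+2}.
\]
This is a cubic in the $m_i$ variables $V_{i,k}$ and $Y_{i,k}$. Its derivatives are
\begin{equation}\label{eq:old}
v_{i,k}\circ F_i(t)=v_{i,k}\circ P_i+t^3\,Y_{i,1}Y_{i,k+2}\qquad(1\leq k\leq\kappa_i)
\end{equation}
and
\begin{equation}\label{eq:new}
\begin{aligned}
y_{i,0}\circ F_i(t)&=t\,\big(Y_{i,1}Y_{i,2}+O(t)\big),&
y_{i,1}\circ F_i(t)&=t\,\big(Y_{i,0}Y_{i,2}+O(t)\big),\\
y_{i,2}\circ F_i(t)&=t\,\big(Y_{i,0}Y_{i,1}\big),&
y_{i,k}\circ F_i(t)&=2t^2\big(Y_{i,0}Y_{i,k}+O(t)\big)\quad(k\geq3),
\end{aligned}
\end{equation}
where $O(t)$ stands for an element of $tD_2[t]$. Let $\cR$ be the set of the $\sum h_i$ distinct monomials displayed in \eqref{eq:new}. For $\mu\in\cR$, let $\mu(t)$ be the corresponding expression in parentheses, so that $\mu(0)=\mu$.

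\smallskip
\emph{Step 3: deformation of $L$.}
Let $N$ be the span of all the $\partial P_i$ and of the monomials $Y_{i,1}Y_{i,k+2}$ appearing in \eqref{eq:old}. By \eqref{eq:book}, both $N$ and $\cR$ are contained in $E$. No monomial of $\cR$ occurs in an element of $N$, and $\dim N+|\cR|\leq2m\leq a$. So we can write
\[
E=E'\oplus\langle\cR\rangle\oplus\langle q_{j+1},\dots,q_b\rangle\qquad\text{with }N\subset E'\text{ and }\dim E'=a-|\cR| .
\]
For $i\leq j$ choose $q_i\in D_2$ with $P_i+q_i\in L$. Define
\[
L_t=E'+\langle\mu(t):\mu\in\cR\rangle+\langle F_1(t)+q_1,\dots,F_b(t)+q_b\rangle .
\]
At $t=0$, a basis of $E'$ together with the listed vectors is a basis of $L$. So these vectors remain independent for $t$ in an open neighborhood $\Omega\subset\Af^1$ of $0$. Thus $t\mapsto L_t$ is a morphism $\Omega\to\Gr(a+b,D_2\oplus D_3)$ with $L_0=L$.

Let $t\in\Omega$ be nonzero. The derivatives \eqref{eq:old} lie in $E'$. They are linearly independent, because each involves a monomial $Y_{i,1}Y_{i,k+2}$ that occurs in none of the others. The derivatives \eqref{eq:new} are nonzero multiples of the $\mu(t)$, so they lie in $L_t$ and are independent modulo $E'$. Hence $F_i(t)$ has exactly $m_i$ essential variables, the sum of the $\partial F_i(t)$ is direct, and
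\[
\bigoplus_{i=1}^b\partial F_i(t)\ \subset\ L_t\ \subset\ D_2\oplus\langle F_1(t),\dots,F_b(t)\rangle .
\]
By Definition \ref{def:C}, $L_t\in\cZ_\mm$. Since $\cZ_\mm$ is closed, $L\in\cZ_\mm$.
\end{proof}

\begin{example}\label{ex:monomial}
Take $c=0$. For every admissible $\mm$ with $m_1\geq9$, the monomial ideals on $\cC_\mm$ are all the monomial ideals with Hilbert function $(1,n,a+b-j,j)$, where $0\leq j\leq b$.
\end{example}

\section{Applications}\label{sec:applications}

\subsection{Borel-fixed ideals}

We regard $\Af^n$ as a standard chart of $\PP^n$, so that $T$ is the diagonal torus of $\mathrm{PGL}_{n+1}$. Since $\Hilb^d(\Af^n)$ is open in $\Hilb^d(\PP^n)$, the closures $\overline\cC_\mm$ are distinct irreducible components of $\Hilb^d(\PP^n)$.

\begin{proposition}\label{prop:projective}
Let $\mm$ and $\mm'$ be admissible sequences of length $b$ with $m_1,m_1'\geq12c+9$. Then $\overline\cC_\mm$ and $\overline\cC_{\mm'}$ contain the same $T$-orbits of dimension at most $c$. In particular, they contain the same monomial ideals and the same Borel-fixed ideals.
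\end{proposition}

\begin{proof}
Let $Z\in\overline\cC_\mm$ have an orbit of dimension at most $c$. Being supported at a single point is a closed condition, so $Z$ is contained in one of the standard charts. Choose a permutation $\sigma$ of the homogeneous coordinates with $\sigma Z\subset\Af^n$. Since $\sigma$ normalizes $T$, the orbit of $\sigma Z$ has dimension at most $c$.

The group $\mathrm{PGL}_{n+1}$ is connected, so it preserves every irreducible component. Hence $\sigma Z\in\overline\cC_\mm\cap\Hilb^d(\Af^n)=\cC_\mm$. Theorem \ref{thm:orbits} gives $\sigma Z\in\cC_{\mm'}$, and therefore $Z\in\overline\cC_{\mm'}$. The last assertion holds because monomial ideals, and in particular Borel-fixed ideals, are fixed by $T$.
\end{proof}

\begin{theorem}\label{thm:main}
Fix $c\geq0$. Let $d$ be sufficiently large and put $n=\lfloor\sqrt{d/0.275}\rfloor$. Each of $\Hilb^d(\Af^n)$ and $\Hilb^d(\PP^n)$ has
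\begin{enumerate}
\item a collection of at least $\sqrt d/100$ irreducible components of pairwise different dimensions, and
\item a collection of at least $2^{\,d^{1/4}/20}$ irreducible components,
\end{enumerate}
such that the members of each collection contain exactly the same $T$-orbits of dimension at most $c$. All these components are rational, generically smooth and defined over $\mathbb Q$.
\end{theorem}

\begin{proof}
For $1\leq b\leq\sqrt n$ put $a=d-1-n-b$. Then $a/n^2\to0.275$ as $d\to\infty$, so \eqref{eq:range} holds for large $d$. Definition \ref{def:C} is invariant under the automorphisms of $\kk$, so each $\cC_\mm$ is defined over $\mathbb Q$. By Propositions \ref{prop:dim} and \ref{prop:projective} and Theorems \ref{thm:component} and \ref{thm:orbits}, it remains to choose the sequences $\mm$.

(1) Take $b=1$ and $\mm=(m)$ with $12c+9\leq m\leq n/100$. Since $n\geq1.9\sqrt d$ for large $d$, there are at least $\sqrt d/100$ choices. By \eqref{eq:dim} and \eqref{eq:u}, consecutive choices satisfy
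\begin{equation}\label{eq:difference}
\dim\cC_{(m)}-\dim\cC_{(m+1)}=u-(n-2m-1)-\binom{m+2}{2}>0 .
\end{equation}

(2) Take $b=\lfloor\sqrt n/20\rfloor$. For large $d$ we have $b\geq12c+9$ and $b\geq d^{1/4}/20$. Let $\mm$ run over the $b$-element subsets of $\{b+1,\dots,3b\}$, written in increasing order. Each has sum at most $3b^2\leq n/100$, so it is admissible. There are $\binom{2b}{b}\geq2^b$ of them.
\end{proof}

\begin{example}
Take $n=1000$, $a=270000$ and $b=1$. The components $\overline\cC_{(9)}$ and $\overline\cC_{(10)}$ of $\Hilb^{271002}(\PP^{1000})$ contain the same monomial ideals, and hence the same Borel-fixed ideals. Here $u=230500$, so by \eqref{eq:difference} their dimensions differ by $229464$.
\end{example}

\subsection{Gr\"obner fans}

By the Gr\"obner fan of an ideal $I\subset S$ we mean its Gr\"obner fan in the positive orthant. It is determined by the function that sends a term order $\prec$ to $\ini_\prec(I)$. The next lemma is an affine form of the description of the double-generic initial ideal in \cite{BCR}.

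\begin{lemma}\label{lem:gin}
Let $\cC$ be an irreducible component of $\Hilb^d(\Af^n)$. There is a dense open subset $\cC^\circ\subset\cC$ such that, for $I\in\cC^\circ$ and every term order $\prec$, the ideal $\ini_\prec(I)$ depends only on $\prec$ and on the set of monomial ideals on $\cC$.
\end{lemma}

\begin{proof}
For a monomial ideal $J\in\cC$, let $U_J\subset\cC$ be the set of $I$ such that the monomials outside $J$ form a basis of $S/I$. It is open and contains $J$. Let $\cC^\circ$ be the intersection of these finitely many sets.

Fix $I\in\cC^\circ$ and a term order $\prec$. The ideal $J_0=\ini_\prec(I)$ is a limit of $T$-translates of $I$ \cite[Section 15.8]{Eis}, so it lies on $\cC$. For a monomial ideal $J\in\cC$, list the monomials outside $J$ as $s_1(J)\prec\dots\prec s_d(J)$. The monomials smaller than $s_k(J_0)$ span a subspace of dimension $k-1$ in $S/I$. On the other hand, $s_1(J),\dots,s_k(J)$ are independent in $S/I$. Hence $s_k(J_0)\preceq s_k(J)$ for all $k$ and all $J$. This property singles out $J_0$ among the monomial ideals on $\cC$.
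\end{proof}

\begin{corollary}\label{cor:fan}
Let $\mm$ and $\mm'$ be admissible sequences of length $b$ with $m_1,m_1'\geq9$. If $I\in\cC_\mm$ and $I'\in\cC_{\mm'}$ are general, then $\ini_\prec(I)=\ini_\prec(I')$ for every term order $\prec$. In particular, the general members of all the components in either collection of Theorem \ref{thm:main} have the same Gr\"obner fan.
\end{corollary}

\begin{proof}
Combine Example \ref{ex:monomial} with Lemma \ref{lem:gin}.
\end{proof}

\end{document}
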